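\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\F}{\mathcal{F}}
\newcommand{\fd}{$p$-\textsc{$\F$-Deletion}}
\newcommand{\eps}{\varepsilon}

\title{Hitting forbidden minors:\\ Kernels with subquadratically many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \fd{} problem asks for at most $k$ vertices whose removal leaves no member of a fixed finite family $\F$ as a minor. Let $\theta_c$ be the graph with two vertices and $c$ parallel edges. Fomin, Lokshtanov, Misra, Philip and Saurabh gave a kernel of size $O(k^2\log^{3/2}k)$ for hitting $\theta_c$ minors. We prove that for every $c$, every finite family $\F$ containing $\theta_c$, and every $\eps>0$, the problem has a deterministic kernel with
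\begin{itemize}
\item $O(k^{5/3+\eps})$ vertices, and
\item $O(k^2)$ edges.
\end{itemize}
The other members of $\F$ are arbitrary and may be disconnected. The exponent in the number of edges is optimal unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. The kernel stores a quadratic amount of information about the input in its edges, and uses its vertices to simulate a verifier that inspects only a small portion of this information.
\end{abstract}

\section{Introduction}

Fix a finite family $\F$ of graphs. We call a graph \emph{free} if no member of $\F$ is a minor of it, and we consider the following problem.

\begin{center}
\fbox{\begin{minipage}{.9\textwidth}
\fd{}\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & A simple graph $G$ and an integer $k\ge 0$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Is $G-S$ free for some set $S$ of at most $k$ vertices?
\end{tabular}
\end{minipage}}
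\end{center}

Let $\theta_c$ consist of two vertices and $c\geq1$ parallel edges. The families $\{\theta_1\}$, $\{\theta_2\}$ and $\{\theta_3\}$ give \textsc{Vertex Cover}, \textsc{Feedback Vertex Set} and \textsc{Diamond Hitting Set}. Adding further obstructions gives deletion to any minor-closed class that excludes some $\theta_c$, such as pseudoforests or graphs of pathwidth one.

The kernelization theorem of Fomin, Lokshtanov, Misra, Philip and Saurabh for general graphs~\cite[Theorem~2]{FLMPS} states that \fd{} has a kernel of size $O(k^2\log^{3/2}k)$ if $\theta_c\in\F$. By a result of Dell and van Melkebeek~\cite{DvM}, none of the NP-hard problems in this class has a kernel of bit size $O(k^{2-\eps})$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. This limits the number of edges of a kernel, but leaves much room for the number of vertices: \textsc{Vertex Cover} has a kernel with $2k$ vertices~\cite{NT}. The kernel of~\cite{FLMPS} has the same bound for vertices as for edges.

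\paragraph{Our contribution and key ideas.}
We lower the exponent in the number of vertices over the whole range of that theorem, and at the same time remove the logarithmic factor from the number of edges.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite family containing $\theta_c$ for some $c\ge1$, and let $\eps>0$. Then \fd{} has a deterministic kernel with $O(k^{5/3+\eps})$ vertices and $O(k^2)$ edges.
\end{theorem}

The output is a simple graph and an instance of the same problem. Its parameter is $O(k^{5/3+\eps})$ and may exceed $k$, as the definition of a kernel in~\cite{FLMPS} permits. We do not reach a linear number of vertices, and we do not know whether $5/3$ is the best exponent.

The proof has three steps. First we compute an approximate solution $X$ and reduce the number of edges incident with $X$ to $O(k^2)$. We follow the flower and expansion rules of~\cite{Tho,FLMPS}. The argument in~\cite{FLMPS} is written for $\F=\{\theta_c\}$, where subgraphs hanging from a single vertex can be discarded. For other families they matter, so we record them in an annotation.

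The second step is the main one. We cut the instance into $O(k^{5/3})$ regions, each with a description of length $O(k^{1/3})$, and show that a solution can be verified by reading $O(k)$ of the descriptions. The difficulty is to certify that no unread piece joins two surviving vertices of $X$. We do this by counting, for pairs of surviving vertices, the pieces adjacent to both. A weighting of the pieces ensures that only $O(k^{4/3}\log k)$ pairs need to be counted. The verifier becomes a CNF formula with few variables and few clauses of size three. The bulk of the data is held in $O(k^2)$ clauses of size two, and is accessed through a batch code.

In the third step we turn the formula into a graph, so that a clause of size two costs a constant number of edges and no vertices.

\paragraph{Related work.}
\textsc{Feedback Vertex Set} has quadratic kernels due to Thomass\'e~\cite{Tho} and Iwata~\cite{Iwata}, and deletion to pathwidth one has a quadratic kernel due to Cygan et al.~\cite{CPPW}. The closest work is the recent preprint~\cite{FVS26}, which gives subquadratic vertex kernels and lower bounds for \textsc{Feedback Vertex Set}. We claim no improvement on it for the single family $\{\theta_2\}$; our contribution is the bound for every $c$ and every family containing $\theta_c$.

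If $\F$ contains a planar graph, the problem has a polynomial kernel~\cite{FLMS}, whose degree must in general depend on $\F$~\cite{GJLS}. It also has a constant-factor approximation~\cite{FLMS,GLLMW}. Using this approximation in the argument of~\cite{FLMPS} gives size $O(k^2)$ for $\F=\{\theta_c\}$, still with a quadratic bound on the vertices. Linear kernels are known on $K_{1,t}$-free graphs~\cite{FLMPS} and on graphs excluding a topological minor; see~\cite{SW}, which also treats disconnected obstructions.

Besides the reduction rules above, we use protrusion decompositions~\cite{Meta,FLMPS} and the Reed--Muller batch code of Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS}. Our weighting is in the spirit of the edge strengths of Bencz\'ur and Karger~\cite{BK}.

\medskip
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:degree} reduces the degrees in $X$, and Section~\ref{sec:regions} defines the regions. The formula is built in Section~\ref{sec:formula}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:kernel}. Section~\ref{sec:concl} lists open questions.

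\section{Preliminaries}\label{sec:prelim}

Members of $\F$ and auxiliary graphs may have parallel edges but no loops, and contraction keeps parallel edges. Note that $\theta_c$ is a minor of $K_{2,c}$. Throughout, $\theta_c\in\F$, and hidden constants depend only on $\F$ and $\eps$. A \emph{kernel} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance whose size and parameter are bounded by a function of $k$.

If $k$ is bounded, or if $\F$ contains an edgeless graph, exhaustive search solves the problem in polynomial time. So we assume that $k$ is large and that every member of $\F$ has an edge.

\subsection{Treewidth}

There is a constant $\eta\ge1$ such that $\theta_c$-minor-free graphs have treewidth at most $\eta$~\cite{RS}. Hence freeness can be tested in linear time~\cite{Bod,Cou}. Moreover, an $O(1)$-approximate solution can be computed deterministically in polynomial time~\cite{GLLMW}.

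\begin{lemma}\label{lem:sparse}
Let $\Gamma$ be $\theta_c$-minor-free and $K\subseteq V(\Gamma)$. Then $\Gamma[K]$ has $O(|K|)$ edges, and $O(|K|)$ edges join $K$ to those components of $\Gamma-K$ that have at least two neighbours in $K$.
\end{lemma}
\begin{proof}
Every minor of $\Gamma$ has treewidth at most $\eta$ and edge multiplicities below $c$, so it has at most $c\eta$ edges per vertex. This gives the first claim. Suppose that $t$ components have at least two neighbours in $K$. Contract each of them to a vertex and delete the other components. The edges to be counted survive, so there are $O(|K|+t)$ of them. Now contract each new vertex into one of its neighbours. Each leaves an edge between two distinct vertices of $K$, so $t=O(|K|)$.
\end{proof}

The next two lemmas are standard; compare~\cite{RS} and~\cite{Meta,FLMPS}.

\begin{lemma}\label{lem:pack}
Let $\mathcal H_1,\dots,\mathcal H_m$ be families of connected subgraphs of a graph of treewidth at most $t$. Either there are pairwise disjoint $H_1\in\mathcal H_1,\dots,H_m\in\mathcal H_m$, or for some $i$ there is a set of at most $(t+1)(m-1)$ vertices meeting every member of $\mathcal H_i$.
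\end{lemma}
\begin{proof}
Root a tree decomposition. While the current graph contains a member of an unused family, take a lowest node such that the remaining vertices in the bags at or below it contain such a member. Select this member, mark the node, and delete all these vertices.

If all families are used, we have the first outcome. Otherwise at most $m-1$ nodes are marked. Consider a member of an unused family and the first step that deletes one of its vertices. The member meets the bag marked in this step. If it did not, then, being connected, it would lie at or below a single child of the marked node, contrary to the choice of that node.
\end{proof}

This process runs in polynomial time whenever one can search for members in polynomial time.

\begin{lemma}\label{lem:split}
Let $\Gamma$ have treewidth at most a constant $t$ and non-negative integer vertex weights of total $m$, and let $\Delta\ge0$ be an integer. In polynomial time one can find a set $U$ of $O(m/(\Delta+1))$ vertices such that every component of $\Gamma-U$ has weight at most $\Delta$ and at most $2t+2$ neighbours. These components have $O(1+m/(\Delta+1))$ distinct neighbourhoods.
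\end{lemma}
\begin{proof}
Run the preceding process on the family of connected subgraphs of weight more than $\Delta$, for as long as possible. It marks at most $m/(\Delta+1)$ nodes, whose bags meet all such subgraphs. Close the marked set under lowest common ancestors, which at most doubles it, and let $U$ be the union of the marked bags. The neighbourhood of a component is then empty, or lies in a marked bag, or lies in the union of a marked bag and the bag of its nearest marked ancestor.
\end{proof}

\subsection{Boundaried graphs and types}

A \emph{boundaried graph} has some of its vertices distinctly labelled; the others are \emph{inner} vertices. All boundaries to which we assign a type will have bounded size. \emph{Gluing} identifies equally labelled vertices and keeps all edges. Two boundaried graphs with the same labels have the same \emph{type} if the following holds: after deleting the vertices with any given set of labels and gluing on any given boundaried graph, both are free or neither is.

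Since freeness is expressible in monadic second order logic, there are finitely many types, and each is itself expressible in this logic~\cite{Cou}. We fix a \emph{representative} of each type. Given a boundaried graph of bounded treewidth and a type $\tau$, we can compute in polynomial time the least number of inner vertices whose deletion results in type $\tau$~\cite{ALS}.

Put $h_1=\max_{J\in\F}(|V(J)|+2|E(J)|)$ and $h=(c+1)h_1$. The next lemma says that $h$ copies of a type are as good as any larger number.

\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be free and let $Z\subseteq V(\Gamma)$ with $|Z|\le1$. Let $C_1,\dots,C_h$ be disjoint subsets of $V(\Gamma)\setminus Z$ such that every $\Gamma[C_i\cup Z]$, with boundary $Z$, has type $\sigma$. Suppose that
\begin{enumerate}
\item[(a)] every $C_i$ is a union of components of $\Gamma-Z$, or
\item[(b)] $Z=\{u\}$, and every $\Gamma[C_i]$ is connected and adjacent to $u$.
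\end{enumerate}
Then $\Gamma$ stays free when any number of graphs of type $\sigma$ are glued to it at $Z$.
\end{lemma}
\begin{proof}
Suppose the larger graph has some $J\in\F$ as a minor, and let $M$ be a minimal subgraph with this minor. The branch sets in $M$ are trees whose leaves carry edges of $J$, so $M$ has maximum degree at most $2|E(J)|$. It has at most $|V(J)|$ components. Thus $M-Z$ has at most $h_1$ components, and it meets at most $h_1$ of the added graphs.

Each component of $M-Z$ meets at most $c$ of the sets $C_i$. In case (a) it meets at most one. In case (b), its union with $c$ such sets would be a connected subgraph of $\Gamma-u$ receiving $c$ edges from $u$, which gives a $\theta_c$ minor of $\Gamma$.

So $M$ misses at least $h_1$ of the sets $C_i$. Delete these sets, discard the added graphs that $M-Z$ does not meet, and replace the other added graphs by distinct graphs $\Gamma[C_i\cup Z]$ for missed sets $C_i$. By the definition of types the result is not free. But it is a subgraph of $\Gamma$, a contradiction.
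\end{proof}

\section{Bounding the degrees in an approximate solution}\label{sec:degree}

An \emph{annotated instance} consists of a graph $G$, a set $X\subseteq V(G)$, a budget $k_0$, and for each $u\in X$ a set $\alpha(u)$ of types with one boundary vertex. For $S\subseteq V(G)$, let $G\ominus S$ arise from $G-S$ by gluing $h$ representatives of $\sigma$ at $u$, for every $u\in X\setminus S$ and every $\sigma\in\alpha(u)$. We call $S$ a \emph{solution} if $|S|\le k_0$ and $G\ominus S$ is free. By Lemma~\ref{lem:absorb}(a):
\begin{equation}\label{eq:more}
\parbox{.85\textwidth}{If $S$ is a solution and $u\in X\setminus S$, then $G\ominus S$ stays free when further graphs with types in $\alpha(u)$ are glued at $u$.}
\end{equation}

We use the following form of the Expansion Lemma.

\begin{proposition}[\cite{Tho,FLMPS}]\label{prop:exp}
Consider a bipartite graph with sides $A$ and $B$, where $|B|>c|A|$ and no vertex of $B$ is isolated. In polynomial time one can find non-empty sets $Y\subseteq A$ and $D\subseteq B$ such that $N(D)\subseteq Y$ and the vertices of $Y$ have pairwise disjoint sets of $c$ neighbours each in $D$.
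\end{proposition}

\begin{lemma}\label{lem:degree}
In polynomial time one can either decide $(G,k)$ or compute an equivalent annotated instance in which $k_0\le k$, $|X|=O(k)$, the graph $H=G-X$ is simple and has treewidth at most $\eta$, and $O(k^2)$ edges are incident with $X$.
\end{lemma}
\begin{proof}
Use the approximation algorithm to reject the instance or to find a set $X$ of size $O(k)$ such that $H=G-X$ is free. Start with $k_0=k$ and empty annotations. We process the vertices $u\in X$ one after another. While $u$ is processed only edges at $u$ change, so $H$ stays the same throughout.

\begin{redrule}[Flower Rule]
If Lemma~\ref{lem:pack} returns $k_0+1$ disjoint connected subgraphs of $H$, each receiving at least $c$ edges from $u$, delete $u$ and decrease $k_0$ by one. Reject if $k_0<0$.
\end{redrule}

This is safe because every solution contains $u$. If the rule does not apply, we obtain a set $T_u\subseteq V(H)$ of size $O(k)$ such that every component $C$ of $H-T_u$ receives fewer than $c$ edges from $u$. By the type of $C$ we mean the type of $G[C\cup\{u\}]$ with boundary $u$.

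\begin{redrule}[Annotation Rule]
If at least $k+h$ components of $H-T_u$ adjacent to $u$ have type $\sigma$, add $\sigma$ to $\alpha(u)$.
\end{redrule}

This creates no new solutions. A solution avoiding $u$ leaves $h$ of these components intact, so it remains a solution by Lemma~\ref{lem:absorb}(b).

Let $\mathcal C$ be the set of components of $H-T_u$ that are adjacent to $u$ and have a type in $\alpha(u)$, and put $A=T_u\cup(X\setminus\{u\})$. Suppose $|\mathcal C|>c|A|$. Then we can find a non-empty $\mathcal D\subseteq\mathcal C$ and a set $Y\subseteq A$ such that all neighbours of members of $\mathcal D$ lie in $Y\cup\{u\}$, and each $y\in Y$ has $c$ adjacent members of $\mathcal D$ reserved for it alone. Indeed, if some member of $\mathcal C$ has no neighbour in $A$, take this member and $Y=\emptyset$. Otherwise apply Proposition~\ref{prop:exp}.

\begin{redrule}[Expansion Rule]
Delete all edges between $u$ and the members of $\mathcal D$, and raise the number of edges between $u$ and each $y\in Y$ to $c$.
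\end{redrule}

Call the new graph $G'$. A set containing $u$ is a solution for $G$ if and only if it is one for $G'$.

Let $S$ be a solution for $G'$ with $u\notin S$. The parallel edges force $Y\subseteq S$. So in $G-S$ the remains of the members of $\mathcal D$ are attached to $u$ only. They are subgraphs of graphs with types in $\alpha(u)$, and $S$ is a solution for $G$ by~\eqref{eq:more}.

Conversely, let $S$ be a solution for $G$ with $u\notin S$. For every $y\in Y\setminus S$, the set $S$ meets one of the $c$ components reserved for $y$, as otherwise they form a $\theta_c$ minor with $u$ and $y$. Hence $S'=(S\setminus\bigcup\mathcal D)\cup Y$ is no larger than $S$. The graph $G'\ominus S'$ is the disjoint union of a subgraph of $G\ominus S$ and the members of $\mathcal D$. It is free by~\eqref{eq:more}.

Each application shrinks $\mathcal C$, so we may repeat the rule, with the same $T_u$, until $|\mathcal C|\le c|A|=O(k)$. Every type outside $\alpha(u)$ accounts for fewer than $k+h$ components adjacent to $u$. All multiplicities are at most $c$. So $u$ now has $O(k)$ edges to $H$, and later steps do not change these edges. Finally, at most $c|X|^2$ edges lie inside $X$.
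\end{proof}

\section{Links, parts and regions}\label{sec:regions}

From now on we work with the instance of Lemma~\ref{lem:degree}, and we put $\Delta=\lceil k^{1/3}\rceil$.

\paragraph{Links.}
Apply Lemma~\ref{lem:split} to $H$ with threshold $0$, giving weight one to the vertices adjacent to $X$ and weight zero to the rest. This yields a set $W$ of size $O(k^2)$ that contains all neighbours of $X$ in $H$. The vertices of $X\cup W$ are called \emph{nodes}.

Group the components of $H-W$ by their neighbourhood. Each group, together with its incident edges, is a \emph{proper link}; its at most $2\eta+2$ neighbours are its \emph{ends} and form its boundary. Every edge between two nodes is a link as well. There are $O(k^2)$ links, and they partition $E(G)$. The \emph{cost} of a type $\tau$ for a proper link is the least number of its inner vertices whose deletion gives type $\tau$. It is $\infty$ if $k$ deletions do not suffice.

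\paragraph{Parts.}
Let $H^\circ$ be the graph on $W$ in which the ends in $W$ of each link form a clique. It has bounded treewidth. To see this, contract one component of every proper link to a vertex and delete the other components. In a tree decomposition of this minor of $H$, replace each contracted vertex by the ends of its link.

Weight each vertex of $H^\circ$ by the number of links ending at it. Lemma~\ref{lem:split} with threshold $\Delta$ gives a set $U\subseteq W$ of size $O(k^2/\Delta)$. A \emph{part} is either
\begin{itemize}
\item a component of $H^\circ-U$ together with all links that have an end in it, or
\item a single link with no end in $W\setminus U$.
\end{itemize}
Every link lies in exactly one part. The \emph{inner vertices} of a part are its vertices outside $X\cup U$, and its \emph{neighbours} are its vertices in $X\cup U$. The inner vertices of a part of the first kind induce a connected subgraph of $G$ adjacent to all neighbours of the part. A part of the second kind that has a neighbour in $X$ is a single edge.

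The \emph{size} of a part is its number of links and inner nodes. Each part has size $O(\Delta)$, and the sizes add up to $O(k^2)$. Let $\partial C$ be the set of neighbours of a part $C$ in $U$. It has bounded size, and only $O(k^2/\Delta)$ distinct sets $\partial C$ occur. For parts of the first kind this follows from Lemma~\ref{lem:split}. For the others, $\partial C$ is a clique in the bounded-treewidth graph $H^\circ[U]$, which has $O(|U|+1)$ cliques.

\paragraph{Light and heavy parts.}
Initially all parts are \emph{light}. For distinct $u,v\in X$, let $n_{uv}$ be the number of light parts that have both $u$ and $v$ as neighbours. The \emph{mass} of a light part is the sum of $1/n_{uv}$ over the pairs $\{u,v\}$ of its neighbours in $X$. While some light part has mass more than $\Delta\log k$, declare it \emph{heavy} and update the numbers $n_{uv}$.

Add up the masses of the heavy parts at the moments of their declaration. A fixed pair contributes a sum of distinct terms $1/j$ with $j=O(k^2)$, hence $O(\log k)$. There are $O(k^2)$ pairs, so there are $O(k^2/\Delta)$ heavy parts. From now on $n_{uv}$ denotes the final value, and every light part has mass at most $\Delta\log k$.

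\paragraph{Regions.}
Each heavy part is a \emph{region} by itself. For each set $B\subseteq U$, group the light parts with $\partial C=B$ into regions of total size $O(\Delta)$, all but one of size at least $\Delta$. This gives $O(k^2/\Delta)$ regions. We write $\partial R$ for the common set $\partial C$ of the parts of a region $R$.

Given a set $S\subseteq V(G)$, a region $R$ is \emph{open} if it is a heavy part or $\partial R\not\subseteq S$. Otherwise it is \emph{closed}. A part or region is \emph{touched} if one of its inner vertices is in $S$.

\begin{lemma}\label{lem:few}
Let $S$ be a solution and $K=X\setminus S$. Then
\begin{enumerate}
\item[(i)] $O(k)$ parts have at least two neighbours in $K$;
\item[(ii)] $O(k)$ open regions have at least two neighbours in $K$;
\item[(iii)] $O(k\Delta\log k)$ pairs $\{u,v\}\subseteq K$ have $n_{uv}>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
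At most $k$ parts, and at most $k$ regions, are touched. Call an edge \emph{special} if it is counted in Lemma~\ref{lem:sparse} for $\Gamma=G-S$ and $K$. There are $O(k)$ special edges, and each lies in one part. So it suffices to find a special edge in each untouched part or region counted in (i) and (ii).

An untouched part with two neighbours in $K$ is either an edge inside $K$, or has connected inner vertices adjacent to both neighbours. In both cases it contains a special edge. This proves (i), and (ii) for heavy parts. Any other open region $R$ has a vertex $w\in\partial R\setminus S$, which is a neighbour of all its parts. If $R$ is untouched, all its edges at $K$ end in the component of $G-S-K$ containing $w$. They are special if $R$ has two neighbours in $K$. This proves (ii).

The number of pairs in (iii) is
\[
\sum_{C\text{ light}}\ \ \sum_{\substack{\{u,v\}\subseteq K\\ u,v\text{ neighbours of }C}}\frac1{n_{uv}} .
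\]
By (i), only $O(k)$ parts contribute, and each contributes at most its mass.
\end{proof}

We need names for some types. For a region $R$, let $\tau(R)$ be the type of $R$ with its neighbours in $X$ deleted and with boundary $\partial R$. For a neighbour $u\in X$, let $\tau(R,u)$ be the type obtained when $u$ is retained and added to the boundary. For a part $C$, let $\sigma(C)$ be the type of $C$ with all its neighbours deleted, and let $\sigma(C,u)$ be the type obtained when just the neighbour $u\in X$ is retained, as the boundary. All these types can be computed in polynomial time.

\section{A formula with few variables}\label{sec:formula}

This section proves the following lemma.

\begin{lemma}\label{lem:formula}
Let $0<\eps<1/3$. In polynomial time one can construct a CNF formula that is satisfiable if and only if the annotated instance has a solution. It has $O(k^{5/3+\eps})$ variables, $O(k^{5/3+\eps})$ clauses of size one or three, $O(k^2)$ clauses of size two, and no other clauses.
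\end{lemma}

We describe a set of variables, a set of implications between them, and a verifier that examines an assignment. The verifier is converted to clauses by the following known result.

\begin{proposition}[Gurevich and Shelah~\cite{GS}; Cook~\cite{Cook}]\label{prop:cook}
Fix a nondeterministic random access machine with words of logarithmic length. Given an input length and a time bound $T$ that is at least this length, one can construct in time polynomial in $T$ a $3$-CNF formula with $T\log^{O(1)}T$ variables and clauses, having the input bits among its variables. A setting of the input bits extends to a satisfying assignment if and only if the machine accepts it within time $T$.
\end{proposition}

\subsection{Registers and tables}

Let $q$ be a prime. A \emph{register} of length $\lambda$ is a set of variables $r_{i,a}$ with $1\le i\le\lambda$ and $a\in\mathbb F_q$. A variable $x$ \emph{writes} $s\in\mathbb F_q^\lambda$ to the register if we include the $\lambda$ implications $x\Rightarrow r_{i,s_i}$. Under an assignment, the register is \emph{empty} if all its variables are false. It \emph{holds} $s$ if its true variables are exactly the $r_{i,s_i}$. Suppose the implications are satisfied and a true variable writes $s$. Then the register is not empty, and it cannot hold any string other than $s$.

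The next lemma stores a table so that any $Q$ entries can be retrieved. It is the Reed--Muller batch code of~\cite{IKOS}, implemented with registers.

\begin{lemma}\label{lem:table}
Let $\ell\ge3$ be a constant, let $q\geq3$ be a prime, and let $Q\le q^{\ell-2}$. Given $n$ records in $\mathbb F_q^\lambda$, one can construct in time polynomial in $n$, $q$ and $\lambda$ a system of $O(n+q^{\ell+1}\lambda)$ variables and $O((n+q^\ell)\lambda)$ implications. There is a nondeterministic procedure which, given an assignment and the index of a record, takes $O(q^2\lambda)$ steps and either fails or returns a string, such that:
\begin{enumerate}
\item[(a)] if the implications are satisfied, any returned string is the requested record;
\item[(b)] for any $Q$ indices there is an assignment satisfying the implications under which all these retrievals can succeed.
\end{enumerate}
\end{lemma}
\begin{proof}
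Let $d=\lfloor(q-2)/\ell\rfloor$ and $I=\{0,\dots,d\}^\ell\subseteq\mathbb F_q^\ell$, so that $|I|=\Omega(q^\ell)$. Arrange the records in $\lceil n/|I|\rceil$ rows, each indexed by $I$. Interpolate row $j$ by a polynomial map $f_j\colon\mathbb F_q^\ell\to\mathbb F_q^\lambda$ of degree at most $d$ in each variable. On any line, $f_j$ has degree at most $q-2$, so its values on the line sum to zero.

Give each point $p\in\mathbb F_q^\ell$ a register of length $\lambda$. For each row $j$, add a variable $s_{j,p}$ that writes $f_j(p)$ to this register. The numbers of variables and implications are as stated.

To retrieve the record in row $j$ at position $p$, guess a line through $p$. For each of its other points $p'$, check that $s_{j,p'}$ is true and that the register of $p'$ holds a string. Return the negative of the sum of these strings. The strings must be the values $f_j(p')$, which proves (a).

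For (b), choose the lines one request at a time, so that the sets of $q-1$ points that are read are pairwise disjoint. At any step fewer than $Q(q-1)<q^{\ell-1}$ points have been used. At least $q^{\ell-1}$ lines pass through the requested point $p$, and they are disjoint apart from $p$, so one of them is available. Set the required variables $s_{j,p'}$ to true, together with the variables they imply, and set all others to false.
\end{proof}

\subsection{The verifier}

Split $X$ into $O(k/\Delta)$ \emph{blocks} of size at most $\Delta$. We store two kinds of records.
\begin{itemize}
\item The record of a region lists its parts, whether they are light, their nodes and links, the ends of the links, and the costs of all types for the proper links.
\item For $u\in X$ and a block $B$, the record of $(u,B)$ lists $n_{uv}$ for all $v\in B\setminus\{u\}$.
\end{itemize}
There are $n=O(k^2/\Delta)$ records, each consisting of $O(\Delta)$ words of $O(\log k)$ bits.

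Let $Q=\lceil\beta k\Delta\log k\rceil$ for a sufficiently large constant $\beta$. Let $\ell$ be a constant that is large in terms of $\eps$, and let $q$ be the least prime with $q^{\ell-2}\ge Q$. Then $q=\Theta(Q^{1/(\ell-2)})$, so a word is a string of $O(1)$ elements of $\mathbb F_q$. We store the records by Lemma~\ref{lem:table} with $\lambda=O(\Delta)$, and add the following variables and implications.
\begin{enumerate}
\item[(I1)] A variable $x_u$ for each $u\in X$, meaning that $u$ is not deleted.
\item[(I2)] A variable $m_{u,B}$ for each $u\in X$ and each block $B$, with $x_v\Rightarrow m_{u,B}$ for every $v\in B\setminus\{u\}$ such that $n_{uv}>0$.
\item[(I3)] A register of constant length for each region $R$. For every neighbour $u\in X$ of $R$, the variable $x_u$ writes $(u,\tau(R,u))$ to it.
\item[(I4)] A variable $z_R$ for each region, and a variable $f_{u,\sigma}$ for each $u\in X$ and each type $\sigma$ with one boundary vertex. For every part $C$ of $R$ and every neighbour $u\in X$ of $C$, we include $z_R\Rightarrow f_{u,\sigma(C,u)}$.
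\end{enumerate}

The verifier receives an assignment to all these variables. It also receives $O(k^{5/3})$ fixed words: the budget $k_0$, the annotation $\alpha$, and for each region $R$ the set $\partial R$, the type $\tau(R)$, the set of types $\sigma(C)$ of its parts, and whether it is heavy. It puts $K=\{u\in X: x_u\text{ is true}\}$ and proceeds as follows. It rejects if a check or a retrieval fails, or if more than $Q$ retrievals are needed.
\begin{enumerate}
\item[(V1)] Declare $X\setminus K$ deleted, and guess the deleted vertices of $U$. This determines which regions are open. Guess at most $\beta' k$ regions, for a sufficiently large constant $\beta'$; call them \emph{read} and retrieve their records. In each read region, guess the deleted inner nodes and a type for each proper link. Check that the number of deleted nodes plus the total cost of these types is at most $k_0$.
\item[(V2)] For each $u\in K$ and each block $B$ with $m_{u,B}$ true, retrieve the record of $(u,B)$. For each $v\in(B\cap K)\setminus\{u\}$, check that exactly $n_{uv}$ light parts of read regions have both $u$ and $v$ as neighbours.
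\item[(V3)] For each unread open region $R$, check that its register is empty or holds a pair $(u,\tau)$ with the following properties: $u\in K$, the type $\tau$ has boundary $\partial R\cup\{u\}$, and deleting $u$ from its representative gives type $\tau(R)$.
\item[(V4)] Check that $z_R$ is true for each unread closed region $R$.
\item[(V5)] Build a graph $G^*$ and accept if it is free. Start with the vertices $X\cup U$ and add:
\begin{enumerate}
\item the read regions, with each proper link replaced by the representative of its guessed type;
\item for each unread open region $R$, the representative of $\tau(R)$ if its register is empty, and the representative of $\tau$ if it holds $(u,\tau)$;
\item $h$ representatives of $\sigma$ at $u$, for each $u\in K$ and $\sigma\in\alpha(u)$;
\item $h$ representatives of $\sigma$ at $u$, for each $u\in K$ with $f_{u,\sigma}$ true;
\item $h$ disjoint representatives of each type that equals $\sigma(C)$ for a part $C$ of an unread closed region.
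\end{enumerate}
Finally remove all deleted nodes.
\end{enumerate}

\subsection{Correctness and size}

\begin{lemma}\label{lem:sound}
If an assignment satisfies the implications and the verifier accepts it, then the annotated instance has a solution.
\end{lemma}
\begin{proof}
All retrieved records are correct by Lemma~\ref{lem:table}(a). Let $S$ consist of the deleted nodes and, for each proper link of a read region, a smallest set of inner vertices realizing the guessed type. Then $|S|\le k_0$ by (V1). We transform $G^*$ into $G\ominus S$ by operations that preserve freeness.

In the read regions, replace the representatives by the actual links minus $S$, which have the same types.

Let $R$ be an unread open region. If it has a neighbour $u\in K$, then by (I3) and (V3) its register holds $(u,\tau(R,u))$. So $u$ is its only neighbour in $K$, and the graph added for $R$ has the correct type. If $R$ has no neighbour in $K$, then by (V3) the graph added for $R$ has a subgraph of type $\tau(R)$; pass to this subgraph. In both cases we can now substitute the actual region.

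Let $C$ be a part of an unread closed region $R$. It is light, and its neighbours in $U$ are deleted. Suppose it has two neighbours $u,v\in K$. Then $n_{uv}>0$, so $m_{u,B}$ is true for the block $B$ containing $v$. The count in (V2) misses $C$, so the verifier rejects, a contradiction. Thus $C$ has at most one neighbour in $K$. If it has a neighbour $u\in K$, then $f_{u,\sigma(C,u)}$ is true by (V4) and (I4), and (V5)(d) supplies $h$ copies of its type at $u$. If it has none, (V5)(e) supplies $h$ copies of its type. By Lemma~\ref{lem:absorb}(a) we can therefore add all these parts and stay free.

Removing the copies from (V5)(d) and (V5)(e) leaves $G\ominus S$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the annotated instance has a solution, then some assignment satisfies the implications and is accepted.
\end{lemma}
\begin{proof}
Let $S$ be a solution and $K=X\setminus S$. Call a part \emph{quiet} if it is untouched, lies in a closed region, and has at most one neighbour in $K$. Sort the quiet parts into classes: those with neighbour $u\in K$ by the pair $(u,\sigma(C,u))$, and those with no neighbour in $K$ by $\sigma(C)$. There are $O(k)$ classes. We read
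\begin{itemize}
\item every touched region;
\item every region containing a part with at least two neighbours in $K$;
\item every open region with at least two neighbours in $K$;
\item every region containing a quiet part whose class has fewer than $h$ members.
\end{itemize}
By Lemma~\ref{lem:few} these are $O(k)$ regions, which fixes $\beta'$.

Make $x_u$ true exactly for $u\in K$, and $z_R$ true exactly for the unread closed regions. Make the other variables of (I2)--(I4) true only when an implication forces it. By Lemma~\ref{lem:few}(iii), only $O(k\Delta\log k)$ variables $m_{u,B}$ with $u\in K$ are true. So for a suitable $\beta$ the verifier needs at most $Q$ records, and we assign the variables of the table by Lemma~\ref{lem:table}(b).

In (V1), guess the nodes in $S$ and the actual types of the links minus $S$; the total is at most $|S|$. Check (V2) passes because all parts with two neighbours in $K$ lie in read regions. Check (V3) passes because at most one true variable writes to the register of an unread open region. Check (V4) passes by construction.

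It remains to show that $G^*$ is free. Start with the free graph $G\ominus S$. Every part of an unread closed region is quiet, and its class has at least $h$ members. By Lemma~\ref{lem:absorb}(a) we may add the copies in (V5)(d). We may likewise add the copies in (V5)(e) that come from parts with no neighbour in $K$. For a type $\sigma(C)$ coming from a part with neighbour $u\in K$, glue $h$ more copies of $C$ at $u$, with its other neighbours deleted. Then delete their edges to $u$ and replace them by representatives of $\sigma(C)$. The graph is still free.

Now delete the inner vertices of the unread closed regions. Replace the unread open regions, and the proper links of the read regions, by their representatives. The result is $G^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Choose $\ell$ so large that $q^3\log k=O(k^{\eps/2})$. Since $q^{\ell-2}=O(k^{4/3}\log k)$, we then have $q^\ell=O(k^{5/3})$ and $q^{\ell+1}\lambda=O(k^{5/3+\eps/2})$. So the table has $O(k^{5/3+\eps/2})$ variables and $O(k^{5/3}\Delta)=O(k^2)$ implications.

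Items (I1)--(I4) use $O(k^{5/3}q)$ variables. Item (I2) has $O(|X|^2)$ implications. Items (I3) and (I4) have $O(1)$ implications for each edge incident with $X$. In total there are $O(k^2)$ implications.

Up to logarithmic factors, the verifier takes $O(k^{5/3+\eps/2})$ steps. Indeed, the retrievals take $O(Qq^2\lambda)$ steps. For (V2), we list the pairs of neighbours in $K$ of each light part in a read region, in $O(k\Delta^2)$ steps in total. We then make $O(Q\Delta)$ searches in the sorted list. The graph $G^*$ has $O(k^{5/3})$ vertices and edges, and its freeness is tested in linear time.

Apply Proposition~\ref{prop:cook}, set the fixed input words by unit clauses, and add the implications. The formula has the stated size, and it is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

\section{Kernelization for \fd}\label{sec:kernel}

\subsection{From formulas to graphs}

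\begin{lemma}\label{lem:back}
Consider a CNF formula with clauses of size at most three. Let $N$ be the number of its variables plus the number of its clauses of size one or three, and let $E$ be the number of its clauses of size two. In polynomial time one can construct an instance of \fd{} with $O(N)$ vertices and $O(N+E)$ edges that is a yes-instance if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
We first restate satisfiability as a selection problem. Each variable gives a \emph{group} of two \emph{options}, its two literals. Each clause of size one or three gives a group with one option per literal, and this option \emph{conflicts} with the negation of the literal. Each clause $a\vee b$ gives a conflict between $\neg a$ and $\neg b$; if $a=b$ we treat it as a unit clause, keeping only one copy. There are $g=O(N)$ groups and $O(N+E)$ conflicts. The formula is satisfiable if and only if one option can be selected from each group without a conflict.

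Call a graph \emph{strongly free} if every $J\in\F$ has a component that is not a minor of it. This property passes to subgraphs and excludes $K_{2,c}$. Any disjoint union of copies of one connected strongly free graph is free. Also, every free graph becomes strongly free after deleting at most
\[
\gamma=(\eta+1)\sum_{J\in\F}|V(J)|
\]
vertices. To see this, apply Lemma~\ref{lem:pack} for each $J\in\F$, with one family for each component of $J$: the connected subgraphs having that component as a minor.

Let $M_0=K_{1,c}$ if this star is strongly free, and let $M_0=K_1$ otherwise. As every member of $\F$ has an edge, $M_0$ is strongly free. Moreover:
\begin{equation}\label{eq:cone}
\parbox{.85\textwidth}{A vertex joined to all vertices of $c$ disjoint copies of $M_0$ gives a graph that is not strongly free.}
\end{equation}
In the first case this graph has a $\theta_c$ minor, and in the second case it is $K_{1,c}$.

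Build a simple graph $\Gamma$ by replacing each option with $3c$ disjoint copies of $M_0$. Let $s\ge3c$ be the number of vertices of an option. Join two options completely if they lie in the same group or conflict.

We claim that if a set $Z$ of at least $s$ vertices from one group induces a strongly free graph, then $Z$ is exactly one option. Suppose $Z$ meets two options, and let $Z_1$ be its largest intersection with an option. If $|Z_1|<c$, any two vertices of $Z$ have at least $s-2(c-1)\ge c$ common neighbours in $Z$, which gives a $K_{2,c}$. If $|Z_1|\ge c$, then $|Z\setminus Z_1|=1$, again because there is no $K_{2,c}$. By~\eqref{eq:cone}, $Z_1$ contains fewer than $c$ complete copies of $M_0$. Hence $|Z_1|\le s-2c-1$ and $|Z|<s$. Both cases are contradictory, so the claim holds.

Two conflicting options together contain $K_{2,c}$. It follows that if the formula is unsatisfiable, every strongly free induced subgraph of $\Gamma$ has at most $sg-1$ vertices.

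Output the disjoint union of $\gamma+1$ copies of $\Gamma$, with parameter $(\gamma+1)(|V(\Gamma)|-sg)$. If the formula is satisfiable, keep the selected options in every copy. They form a disjoint union of copies of $M_0$, which is free and has $(\gamma+1)sg$ vertices. If the formula is unsatisfiable, take any free induced subgraph and delete at most $\gamma$ vertices to make it strongly free. This shows that it had at most $(\gamma+1)(sg-1)+\gamma<(\gamma+1)sg$ vertices. The size bounds hold because $s$ and $\gamma$ are constants.
\end{proof}

\subsection{Analysis and kernel size -- Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1/3$. Apply Lemma~\ref{lem:degree} to $(G,k)$. If it decides the instance, output an equivalent instance of constant size. Otherwise Lemma~\ref{lem:formula} gives an equivalent formula with $N=O(k^{5/3+\eps})$ and $E=O(k^2)$. Lemma~\ref{lem:back} turns it into an equivalent instance of \fd{} with $O(k^{5/3+\eps})$ vertices and $O(k^2)$ edges. Its parameter is at most its number of vertices. Every step is deterministic and takes polynomial time.
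\end{proof}

If the free simple graphs exclude $\theta_c$, adding $\theta_c$ to $\F$ does not change the problem. This gives the following consequence.

\begin{corollary}
For every $\eps>0$, vertex deletion to any minor-closed class of simple graphs that excludes some $\theta_c$ has a kernel with $O(k^{5/3+\eps})$ vertices and $O(k^2)$ edges. In particular this holds for \textsc{$p$-Diamond Hitting Set}, \textsc{$p$-Pathwidth One Deletion Set} and \textsc{$p$-Pseudoforest Deletion}.
\end{corollary}

\section{Conclusion}\label{sec:concl}

For every family containing $\theta_c$ we obtained a kernel whose number of vertices is polynomially smaller than quadratic, and whose number of edges has the optimal exponent. The exact exponent for the number of vertices remains open.

The value $5/3$ comes from step (V2). With mass threshold $\mu$ and block size $b$, and ignoring factors $k^\eps$, we pay $k^2/\mu$ for the heavy parts, $k^2/b$ for the variables $m_{u,B}$, and $k\mu b$ for reading the counts. Lowering the exponent in this framework would require a different way to certify that no unread part has two surviving neighbours.

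We leave two further questions. Can the same bounds be reached with an output parameter of at most $k$? And does Theorem~\ref{thm:main} extend to all families containing $K_{2,c}$, which would include deletion to outerplanar graphs? There a surviving vertex can have arbitrarily many edges into one connected subgraph, so the rules of Section~\ref{sec:degree} no longer apply.

\end{document}
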